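# A short proof of imaginary Schur–Weyl duality for quiver Hecke superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleshchev proved that the imaginary cuspidal quiver Hecke superalgebra $\bar R_{d\delta}$ of type $A_{2\ell}^{(2)}$ is graded Morita superequivalent to a non-negatively graded algebra whose degree zero component is a direct sum of tensor products of classical Schur algebras. We give a short proof of this theorem over any commutative ring. A count of crossings gives non-negativity and a spanning set in degree zero. One module with generic eigenvalues then shows that this set is a basis and identifies the multiplication. The imaginary Schur–Weyl and Howe dualities and the classification of the irreducible modules follow as corollaries.

## 1. Introduction

### 1.1. Motivation and general description of main results

**Motivation.** The quiver Hecke superalgebras $R_\theta$ of type $A_{2\ell}^{(2)}$, introduced in [KKT], govern the spin blocks of symmetric groups. Kleshchev and Livesey [KL] reduced the classification of their irreducible modules to the case of the imaginary cuspidal quotients $\bar R_{d\delta}$. Kleshchev [K] then related $\bar R_{d\delta}$ to classical Schur algebras, and applied this to RoCK blocks in [K2].

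**The proof in [K].** That proof starts from the presentation of a corner of $\bar R_{d\delta}$ as an affine Brauer tree superalgebra, obtained in [KL] by diagram calculations. It develops imaginary symmetric and divided powers, Gelfand–Graev modules and a Howe duality, and obtains the double centralizer property from tilting theory and Ringel duality. The degree zero component is determined last.

**The proof given here.** We determine the degree zero component first, and use none of those tools. There are three steps.

1. A diagram that survives in $\bar R_{d\delta}$ splits into pieces, and its normalized degree is at least an explicit sum of squares (Section 3).
2. When the dots have generic eigenvalues, a cuspidal module can be built from the linear extensions of a poset (Section 4).
3. On this module, a merge followed by a split is given by $2\times2$ matrices of rank one. Integrality and Galois symmetry force their diagonal entries to be equal and to be $\pm1$. This produces the symmetric group, and a triangularity argument produces the Schur algebra (Section 5).

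The results quoted from the literature are the basis theorem, standard facts on nil-Hecke and Schur algebras, and two general facts on cuspidal modules (Theorem 2.2). No result proved in [K] is used.

**Earlier work.** The theorems below, the Gelfand–Graev idempotents and the degree shifts are Kleshchev's; only the proof is new. The untwisted theory is due to Kleshchev and Muth [KM], with related uses of these idempotents in [EK] and [MM]. Murata [Mu] recently extended it to a Hecke algebra parameter.

Our cutting of a diagram into pieces is a form of the imaginary Mackey argument of [KM, K]. Writing a degree as a quadratic form goes back to Lusztig [Lu]. The intertwiners are those of [KKK], and [KM] already uses them to obtain symmetric group actions. Our generic module is modelled on the homogeneous representations of [KR], and the passage to generic eigenvalues is in the spirit of [We].

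### 1.2. Contents of the paper and statements of the main results

Fix $\ell,d\ge1$ and a commutative ring $\Bbbk$. Put $p=2\ell+1$ and $J=\{0,\dots,\ell-1\}$.

A *coloured composition* of $d$ is a sequence $\lambda=((\lambda_1,i_1),(\lambda_2,i_2),\dots)$ of parts $\lambda_s\ge0$ with sum $d$ and colours $i_s\in J$. It is *essential* if no part is zero, and *sorted* if the colours weakly increase. Its *content* is $\underline d=(d_j)_{j\in J}$, where $d_j$ is the sum of the parts of colour $j$. Let $\Lambda^J(n,d)$ be the set of sorted $\lambda$ with exactly $n$ parts of each colour.

Each $\lambda$ has a Gelfand–Graev idempotent $f_\lambda\in\bar R_{d\delta}$, defined in §2.4. Put
$$t_\lambda=dp+\sum_s\lambda_s^2(2i_s-4\ell),\qquad \varepsilon_\lambda=\sum_s\lambda_si_s \bmod 2 .$$
Let $\mathsf C_{\mu\lambda}$ be $f_\mu\bar R_{d\delta}f_\lambda$ with degrees raised by $t_\lambda-t_\mu$ and parities shifted by $\varepsilon_\lambda-\varepsilon_\mu$. Define
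$$\mathsf C_d=\bigoplus_{\lambda,\mu\text{ essential}}\mathsf C_{\mu\lambda},\qquad \mathsf C(n,d)=\bigoplus_{\lambda,\mu\in\Lambda^J(n,d)}\mathsf C_{\mu\lambda}.$$
We write $C_d$ for $\mathsf C_d$ before the shifts, and $S(n,d)$ for the classical Schur algebra [Gr]. The main theorem is the following.

**Theorem A.**

(i) *The algebras $\mathsf C_d$ and $\mathsf C(n,d)$ are non-negatively graded.*

(ii) *The degree zero component $\mathsf C(n,d)^0$ is purely even, and*
$$\mathsf C(n,d)^0\cong\bigoplus_{d_0+\dots+d_{\ell-1}=d}S(n,d_0)\otimes\dots\otimes S(n,d_{\ell-1}).$$
*The summands correspond to contents and the tensor factors to colours.*

(iii) *The algebra $\bar R_{d\delta}$ is graded Morita superequivalent to $C_d$, to $\mathsf C_d$ and, for $n\ge d$, to $\mathsf C(n,d)$.*

For $j\in J$, let $L_j=\mathsf C_1f/\mathsf C_1^{>0}f$, where $f=f_{((1,j))}$. The *imaginary tensor space* is $M=\mathrm{GGI}(L_j^{\boxtimes d})$, where GGI is Gelfand–Graev induction (§6.2). Put $\bar C=\mathsf C_d/\operatorname{Ann}(M)$. In Theorems B and C(i), ordinary compositions are given the colour $j$.

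**Theorem B (Imaginary Schur–Weyl and Howe dualities).** *There is a right $\mathfrak S_d$-action on $M$, commuting with $\mathsf C_d$, with the following properties.*

(i) *$M=\bigoplus_\lambda f_\lambda M$, summed over essential compositions $\lambda$, and $f_\lambda M\cong\Bbbk\otimes_{\Bbbk\mathfrak S_\lambda}\Bbbk\mathfrak S_d$ is even and of degree zero.*

(ii) *$M$ is projective over $\bar C$, $\operatorname{End}_{\bar C}(M)^{\rm op}\cong\Bbbk\mathfrak S_d$, and $\operatorname{End}_{\mathfrak S_d}(M)\cong\bar C$.*

(iii) *The module $\Gamma^\lambda$ of $\mathfrak S_\lambda$-invariants in $M$ is isomorphic to $\bar Cf_\lambda$. The sum of the $\Gamma^\lambda$ over compositions with $n$ parts has endomorphism algebra $S(n,d)$, and is a projective generator for $\bar C$ if $n\ge d$.*

**Theorem C.** *Let $\Bbbk$ be a field.*

(i) *The composition factors $L_j(\mu)$ of $M$ are indexed by the partitions $\mu$ of $d$. The dimension of $f_\lambda L_j(\mu)$ is that of the $\lambda$-weight space of the irreducible $S(d,d)$-module of highest weight $\mu$. In particular, it is $1$ for $\lambda=\mu$, and $0$ unless $\lambda\unlhd\mu$.*

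(ii) *As $(\mu^{(j)})_{j\in J}$ runs over the $J$-multipartitions of $d$, the modules $\mathrm{GGI}\big(\boxtimes_{j}L_j(\mu^{(j)})\big)$ list the irreducible graded $\mathsf C_d$-supermodules, once each up to shift.*

These theorems are proved in Section 6. Together with Theorem 5.4, they contain Theorems A–J of [K].

## 2. Background and generalities

We work over $\mathbb Z$ unless another ring is indicated. The length of a permutation $w$ is $\operatorname{len}(w)$, and $s_r=(r,r+1)$.

### 2.1. Lie theory

The simple roots are $\alpha_0,\dots,\alpha_\ell$. Their non-zero pairings are
$$(\alpha_0|\alpha_0)=2,\quad(\alpha_\ell|\alpha_\ell)=8,\quad(\alpha_{\ell-1}|\alpha_\ell)=-4,$$
$$(\alpha_i|\alpha_i)=4,\quad(\alpha_{i-1}|\alpha_i)=-2\qquad(0<i<\ell).$$
The null root $\delta=2\alpha_0+\dots+2\alpha_{\ell-1}+\alpha_\ell$ pairs to zero with every root.

Put $\epsilon_a=\alpha_0+\dots+\alpha_{a-1}$ for $0\le a\le\ell$. The real roots are the $m\delta\pm\gamma$, where either $\gamma=\epsilon_b\pm\epsilon_a$ with $0\le a<b\le\ell$, or $\gamma=2\epsilon_b$ with $b\ge1$ and $m$ odd. We use the convex preorder fixed in [K]. For it, the positive roots $m\delta+\gamma$ are $\succ\delta$ and the positive roots $m\delta-\gamma$ are $\prec\delta$.

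**Lemma 2.1.** *Let $\theta=\sum\theta_i\alpha_i$ be a sum of positive roots $\preceq\delta$.*

(i) *$\theta_i\le2\theta_\ell$ for all $i\in J$.*

(ii) *If $\theta_0=2\theta_\ell$, then $\theta_i\ge\theta_\ell$ for all $i\in J$.*

*Proof.* Part (i) holds for each summand. In (ii), every summand must therefore be $m\delta$ or $m\delta-(\epsilon_b-\epsilon_a)$ with $a,m\ge1$. Its $\alpha_i$-coefficient is at least $2m-1\ge m$. ∎

### 2.2. Quiver Hecke superalgebras

The algebra $R=R_{d\delta}$ of [KKT] is generated by orthogonal idempotents $1_{\boldsymbol i}$, dots $y_r$ and crossings $\psi_r$. Here $\boldsymbol i=i_1\cdots i_{dp}$ runs over the words of weight $d\delta$ in the letters $0,\dots,\ell$.

The element $y_r1_{\boldsymbol i}$ has degree $(\alpha_{i_r}|\alpha_{i_r})$, and is odd exactly when $i_r=0$. The element $\psi_r1_{\boldsymbol i}=1_{s_r\boldsymbol i}\psi_r$ has degree $-(\alpha_{i_r}|\alpha_{i_{r+1}})$, and is odd exactly when $i_r=i_{r+1}=0$. Generators on disjoint sets of strands supercommute. Further,
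$$(\psi_ry_{r+1}\mp y_r\psi_r)1_{\boldsymbol i}=(y_{r+1}\psi_r\mp\psi_ry_r)1_{\boldsymbol i}=\delta_{i_r,i_{r+1}}1_{\boldsymbol i},\tag{2.1}$$
with the lower sign exactly when $i_r=i_{r+1}=0$.

Define $x_r1_{\boldsymbol i}$ to be $y_r^21_{\boldsymbol i}$ if $i_r=0$, and $y_r1_{\boldsymbol i}$ otherwise. The $x_r$ commute with all dots. The element $\psi_r^21_{\boldsymbol i}$ is $0$ if $i_r=i_{r+1}$, and is $1_{\boldsymbol i}$ if $|i_r-i_{r+1}|>1$. If the two letters are $i$ and $i+1$, let $x$ and $x'$ be the respective elements among $x_r,x_{r+1}$. Then
$$\psi_r^21_{\boldsymbol i}=(x-x')1_{\boldsymbol i}\ \text{ if }i+1<\ell,\qquad \psi_r^21_{\boldsymbol i}=(x^2-x')1_{\boldsymbol i}\ \text{ if }i+1=\ell.\tag{2.2}$$
The braid relation holds up to a polynomial in the dots, whose form we shall not need.

Choose a reduced word for each pair $(w,\boldsymbol i)$, and let $\psi_w1_{\boldsymbol i}$ be the corresponding product. The elements $\psi_wy^{\boldsymbol n}1_{\boldsymbol i}$, where $y^{\boldsymbol n}$ is a monomial, form a basis of $R$. So do the elements $y^{\boldsymbol n}\psi_w1_{\boldsymbol i}$ [KKT, Corollary 3.15].

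Let $F_k$ be the span of the basis elements with $\operatorname{len}(w)\le k$. By the relations, $F_k$ contains every product of generators with at most $k$ crossings. Changing the reduced word changes $\psi_w1_{\boldsymbol i}$ only by a sign and an element of $F_{\operatorname{len}(w)-1}$.

### 2.3. Cuspidal algebras

A word of weight $m\delta$ is *cuspidal* if each prefix has weight a sum of positive roots $\preceq\delta$, and each suffix has weight a sum of positive roots $\succeq\delta$. The algebra $\bar R=\bar R_{d\delta}$ is the quotient of $R$ by the idempotents of the non-cuspidal words.

**Theorem 2.2** ([KL, Lemma 3.3.18 and Theorem 3.3.13]). *Over an algebraically closed field:*

(i) *If $\boldsymbol i$ is a concatenation of words whose weights are multiples of $\delta$, and $1_{\boldsymbol i}\ne0$ in $\bar R$, then each of these words is cuspidal.*

(ii) *The number of irreducible graded $\bar R$-supermodules, up to shift, is the number of $J$-multipartitions of $d$.*

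In characteristic $2$, the algebra $R$ is an ordinary KLR algebra, and these facts also follow from the cuspidal decomposition of [TW, §2].

A finitely generated abelian group is zero if it vanishes after tensoring with every algebraically closed field. Applying this to the graded components of $\bar R1_{\boldsymbol i}$ shows that (i) holds over $\mathbb Z$. Hence concatenation of diagrams defines homomorphisms $\bar R_{\kappa_1\delta}\otimes\bar R_{\kappa_2\delta}\otimes\cdots\to\bar R$ for each composition $\kappa$ of $d$.

### 2.4. Gelfand–Graev idempotents

For $j\in J$ and $-\ell\le v\le j$, put $c_j(v)=1$ if $v=-\ell$ or $0<|v|\le j$, and $c_j(v)=2$ otherwise. Put $c_j(v)=0$ for $v>j$. The word
$$\boldsymbol l^{m,j}=\ell^m(\ell-1)^{2m}\cdots(j+1)^{2m}\,j^m\cdots1^m\,0^{2m}\,1^m\cdots j^m$$
is a sequence of *slots* numbered $v=-\ell,\dots,j$. Slot $v$ consists of $mc_j(v)$ copies of the letter $|v|$.

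For a coloured composition $\lambda$, let $\boldsymbol l^\lambda$ be the concatenation of the *blocks* $\boldsymbol l^{\lambda_s,i_s}$, and let $1_\lambda$ be its idempotent. Let $W_\lambda\le\mathfrak S_{dp}$ be the subgroup preserving every slot of every block, and let $w_\lambda$ be its longest element. Put $D_\lambda=\psi_{w_\lambda}1_\lambda$. Summing over the slots gives $\deg D_\lambda=2t_\lambda$, and $D_\lambda$ has parity $d$.

The dots and the $\psi_r$ with $s_r\in W_\lambda$ generate a tensor product of even and odd nil-Hecke algebras with identity $1_\lambda$. We use the following facts about it [KhL, EKL].

- $\psi_rD_\lambda=D_\lambda\psi_r=0$ for $s_r\in W_\lambda$.
- Let $Y_\lambda$ be the product over the slots of the monomials $y_2y_3^2y_4^3\cdots$ in the dots of the slot. With a suitable sign in $Y_\lambda$, we have $D_\lambda Y_\lambda D_\lambda=D_\lambda$.
- $1_\lambda$ is a sum of $|W_\lambda|$ orthogonal idempotents, each equivalent to $D_\lambda Y_\lambda$.

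The *Gelfand–Graev idempotent* is $f_\lambda=D_\lambda Y_\lambda$. Zero parts of $\lambda$ do not affect it. Distinct essential $\lambda$ have distinct words, so their idempotents are orthogonal.

## 3. Non-negativity of the grading

Fix coloured compositions $\lambda=((\lambda_s,i_s))_s$ and $\mu=((\mu_r,j_r))_r$ of $d$. We draw a permutation $w$ with $w\boldsymbol l^\lambda=\boldsymbol l^\mu$ as strands running from $\boldsymbol l^\lambda$ at the bottom to $\boldsymbol l^\mu$ at the top.

### 3.1. Admissible permutations

Write $a\ll b$ if strand $a$ is to the left of strand $b$ at both ends. Take any total order on the strands that refines $\ll$. Passing from the bottom order to this order and then to the top order crosses no pair twice. So some reduced word for $w$ passes through the corresponding intermediate word.

Call $w$ *admissible* if all these intermediate words have non-zero idempotents in $\bar R$. If $w$ is not admissible, then $\psi_w1_\lambda=0$ in $\bar R$ for a suitable reduced word.

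The *piece* $S_{rs}$ is the set of strands from bottom block $s$ to top block $r$.

**Lemma 3.1.** *If $w$ is admissible, there are integers $m_{rs}\ge0$ with the following properties.*

(a) *For every $v$, exactly $m_{rs}c_{i_s}(v)$ strands of $S_{rs}$ start in slot $v$, and exactly $m_{rs}c_{j_r}(v)$ end in slot $v$.*

(b) *A strand of $S_{rs}$ with letter at most $\min(i_s,j_r)$ starts and ends in slots with the same number.*

*Proof.* A lower ideal for $\ll$ is an initial segment of a refining total order, so its weight satisfies Lemma 2.1(i). Let $T$ be the set of strands ending in the first $r$ blocks, and $B$ the set of strands starting in the first $s$ blocks. Then $T\cap B$ and $T\cup B$ are lower ideals whose weights add up to a multiple of $\delta$. Both must therefore give equality in Lemma 2.1(i) for all $i$, so both weights are multiples of $\delta$. By inclusion–exclusion, $S_{rs}$ has weight $m_{rs}\delta$ for some $m_{rs}$.

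Let $S^-_{rs}\subseteq S_{rs}$ consist of the strands that start and end in slots numbered $\le0$. List the pieces in lexicographic order of $(r,s)$. Within each piece, list $S^-_{rs}$ first and then the rest, each in the bottom order. This total order refines $\ll$.

By Theorem 2.2(i), the word of each piece in this order is cuspidal. Its prefix $S^-_{rs}$ contains all the letters $0$ and $\ell$ of the piece. By Lemma 2.1(ii), $S^-_{rs}$ contains at least $m_{rs}$ strands with letter $k$, for each $0<k<\ell$.

For $0<k\le i_s$, slot $-k$ of bottom block $s$ has only $\lambda_s=\sum_rm_{rs}$ positions. Hence exactly $m_{rs}$ strands of $S_{rs}$ start there, and they all lie in $S^-_{rs}$. The same holds at the top. Every other letter occupies a single slot in its block, so (a) and (b) follow. ∎

### 3.2. The degree of a diagram

**Lemma 3.2.** *If $w$ satisfies (a) and (b), then*
$$\deg(\psi_w1_\lambda)\ \ge\ t_\lambda+t_\mu+2\sum_{r,s}m_{rs}^2\,|i_s-j_r|.$$
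*Equality holds if and only if every two strands that start in the same slot, or end in the same slot, cross.*

*Proof.* Write $(a|b)$ for the pairing of the simple roots carried by strands $a$ and $b$. Order all bottom slots from left to right, and let $\beta_{ab}\in\{0,\pm1\}$ be the sign comparing the starting slots of $a$ and $b$. Define $\beta'_{ab}$ in the same way at the top. Put $\eta_{ab}=\beta_{ab}\beta'_{ab}-1$, except that $\eta_{ab}=0$ if $\beta_{ab}=\beta'_{ab}=0$.

The degree of $\psi_w1_\lambda$ is $-\sum(a|b)$ over crossing pairs. Likewise $2t_\lambda=-\sum(a|b)$ over pairs sharing a bottom slot, and similarly for $2t_\mu$. So each pair $\{a,b\}$ contributes $\frac12\eta_{ab}(a|b)$ to $\deg(\psi_w1_\lambda)-t_\lambda-t_\mu$. The exception is a pair that shares a slot and does not cross, which contributes a further $(a|b)>0$. It thus suffices to prove
$$\sum_{a,b}\eta_{ab}(a|b)=8\sum_{r,s}m_{rs}^2|i_s-j_r|,\tag{3.1}$$
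where the left side runs over ordered pairs.

First let $a$ and $b$ run over two different pieces, of weights $m\delta$ and $m'\delta$. Then $\sum(a|b)=0$. If the pieces share no block, $\eta_{ab}$ is constant and the contribution is zero. If they share a bottom block of colour $i$, then $\beta'_{ab}$ is constant. By (a), the contribution is
$$\pm mm'\sum_{v,v'}\operatorname{sgn}(v-v')\,c_i(v)c_i(v')\,(\alpha_{|v|}|\alpha_{|v'|}),$$
which vanishes by antisymmetry. A shared top block is treated in the same way.

Now let $a$ and $b$ run over one piece, of weight $m\delta$, with bottom colour $i$ and top colour $j$. By symmetry assume $i\le j$. For each letter $k$ with $i<k\le j$, exactly $m$ of its $2m$ strands go from slot $-k$ to slot $k$; call these *flipped*. All other strands keep their slot numbers.

The order of two slots with different letters is decided by the sign of the slot with the larger letter. So $\eta_{ab}=-2$ if the letters differ and the strand with the larger letter is flipped. Also $\eta_{ab}=-1$ if the letters agree and exactly one strand is flipped. In all other cases $\eta_{ab}=0$. Each $k$ with $i<k\le j$ therefore contributes
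$$2\cdot m\cdot2m\cdot(-2)(\alpha_k|\alpha_{k-1})+2\cdot m^2\cdot(-1)(\alpha_k|\alpha_k)=16m^2-8m^2=8m^2 .$$
This proves (3.1). ∎

### 3.3. The lowest degree component

Call a matrix $A=(m_{rs})$ of non-negative integers *compatible* if it has row sums $\mu_r$ and column sums $\lambda_s$, and $m_{rs}=0$ whenever $i_s\ne j_r$. Such a matrix exists only if $\lambda$ and $\mu$ have the same content.

For compatible $A$, there is a unique permutation $w_A$ with the following two properties. For all $r,s,v$, it sends $m_{rs}c_{i_s}(v)$ strands from slot $v$ of bottom block $s$ to slot $v$ of top block $r$. It crosses every two strands that share a slot.

Let $Z_{\mu\lambda}$ be the component of $1_\mu\bar R1_\lambda$ of degree $t_\lambda+t_\mu$. By Lemma 3.2, it contains $\zeta_A=\psi_{w_A}1_\lambda$.

**Proposition 3.3.**

(i) *$1_\mu\bar R1_\lambda$ is zero in degrees below $t_\lambda+t_\mu$.*

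(ii) *The $\zeta_A$ span $Z_{\mu\lambda}$. More precisely, an element of $Z_{\mu\lambda}$ in the image of $F_k$ is a combination of those with $\operatorname{len}(w_A)\le k$.*

(iii) *$f_\mu\zeta=\zeta=\zeta Y_\lambda D_\lambda$ for all $\zeta\in Z_{\mu\lambda}$.*

(iv) *$\mathsf C_{\mu\lambda}$ is non-negatively graded, and $\xi\mapsto\xi D_\lambda$ is a bijection $\mathsf C^0_{\mu\lambda}\to Z_{\mu\lambda}$. The elements $\xi_A=\zeta_AY_\lambda$ are even and span $\mathsf C^0_{\mu\lambda}$.*

*Proof.* Choose reduced words so that $\psi_w1_\lambda=0$ in $\bar R$ for each inadmissible $w$. Dots have positive degree, so (i) and (ii) follow from the basis theorem and Lemmas 3.1 and 3.2. By induction on length, (ii) then holds for any choice of reduced words for the $w_A$.

For $s_r\in W_\mu$, the element $\psi_r\zeta$ has degree below $t_\lambda+t_\mu$, so it is zero. As $f_\mu$ has degree zero, it equals $c1_\mu+\sum_{1\ne u\in W_\mu}P_u\psi_u$ for an integer $c$ and polynomials $P_u$. The identity $f_\mu D_\mu=D_\mu$ gives $c=1$. Thus $f_\mu\zeta=\zeta$. The mirror argument, applied to $Y_\lambda D_\lambda$, completes (iii).

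If $\xi\in\mathsf C_{\mu\lambda}$ has shifted degree $k$, then $\xi D_\lambda$ has degree $k+t_\lambda+t_\mu$, and $\xi D_\lambda Y_\lambda=\xi$. Together with (i) and (iii), this gives non-negativity and the bijection.

Finally, consider the crossings of $w_A$ between strands with letter $0$. There are $\binom{2m}{2}\equiv m \pmod 2$ of them inside a piece of weight $m\delta$, and a multiple of $4$ between two pieces. So $\zeta_A$ has parity $d$, as does $Y_\lambda$. Since $\varepsilon_\lambda=\varepsilon_\mu$, the element $\xi_A$ is even. ∎

## 4. A generic cuspidal module

In Sections 4 and 5 we fix a content $\underline d$, and all coloured compositions are sorted and have this content. Let $\omega=((1,j(1)),\dots,(1,j(d)))$ be the one whose parts all equal $1$. Let $G=\mathfrak S_{d_0}\times\dots\times\mathfrak S_{d_{\ell-1}}$ be the colour-preserving subgroup of $\mathfrak S_d$. Each $\lambda$ divides $\{1,\dots,d\}$ into consecutive intervals, which we also call its parts. Let $G_\lambda\le G$ be the subgroup preserving each part.

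### 4.1. Intertwiners

Let $K=\mathbb Q(z_1,\dots,z_d)$. For $1\le k\le d$, define a set of $p$ *labels*
$$\mathcal L_k=\{(\ell,z_k^2)\}\cup\{(i,\pm z_k):i\in J\}.$$
An *arrangement* $\boldsymbol b=(b_1,\dots,b_{dp})$ is a listing of all $dp$ labels. Write $b_r=(i_r,\chi_r)$; the *word* of $\boldsymbol b$ is $\boldsymbol i=i_1\cdots i_{dp}$. For an $R_K$-module $N$, put
$$N_{\boldsymbol b}=\{v\in1_{\boldsymbol i}N: x_rv=\chi_rv\text{ for all }r\}.$$

By (2.1), $(\psi_rx_{r+1}-x_r\psi_r)1_{\boldsymbol i}=(x_{r+1}\psi_r-\psi_rx_r)1_{\boldsymbol i}=\vartheta_r1_{\boldsymbol i}$. Here $\vartheta_r$ is $0$ if $i_r\ne i_{r+1}$, is $1$ if $i_r=i_{r+1}\ne0$, and is $y_{r+1}-y_r$ if $i_r=i_{r+1}=0$.

On $N_{\boldsymbol b}$, put $\Delta_r=\vartheta_r/(\chi_{r+1}-\chi_r)$ if the two letters agree, and $\Delta_r=0$ otherwise. Then $\Delta_r$ preserves $N_{\boldsymbol b}$, and $\varphi_r=\psi_r-\Delta_r$ maps $N_{\boldsymbol b}$ to $N_{s_r\boldsymbol b}$.

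The operator $\varphi_r^2$ acts on $N_{\boldsymbol b}$ by a scalar $q(b_r,b_{r+1})$, symmetric in the two labels:

| Labels | $q$ |
|---|---|
| $(i,\chi),(i,\chi')$ with $i\neq0$ | $-1/(\chi-\chi')^2$ |
| $(0,\chi),(0,\chi')$ | $-(\chi+\chi')/(\chi-\chi')^2$ |
| $(i,\chi),(i+1,\chi')$ with $i+1<\ell$ | $\chi-\chi'$ |
| $(\ell-1,\chi),(\ell,\chi')$ | $\chi^2-\chi'$ |
| any other pair | $1$ |

For different letters this is the quadratic relation. For equal letters, taking the $N_{\boldsymbol b}$-component of $\psi_r^2v=0$ gives $\varphi_r^2v=-\Delta_r^2v$.

**Lemma 4.1.** *For $k\ne k'$, we have $\prod_{b\in\mathcal L_k,\,b'\in\mathcal L_{k'}}q(b,b')=\pm1$.*

*Proof.* Put $E=z_k^2-z_{k'}^2$ and ignore signs. Pairs with both letters equal to $i$ contribute $E^{-2}$ for $i=\ell$, $E^{-4}$ for each $0<i<\ell$, and $E^{-2}$ for $i=0$. The product of these is $E^{-4\ell}$. For each $i\in J$, the pairs with letters $\{i,i+1\}$ contribute $E^4$. ∎

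### 4.2. The module $V$

Writing $z=z_k$ and $j=j(k)$, give $\mathcal L_k$ the partial order generated by the two chains
$$(\ell,z^2)<(\ell-1,z)<\dots<(j,z),$$
$$(\ell,z^2)<(\ell-1,-z)<\dots<(0,-z)<(0,z)<(1,z)<\dots<(j,z).$$
Labels from different sets $\mathcal L_k$ are incomparable. By the table, $q(b,b')=0$ exactly when $b$ and $b'$ are consecutive in one of the chains. Call an arrangement *standard* if it is a linear extension of this order.

**Proposition 4.2.** *There is an $R_K$-module $V$, unique up to isomorphism, which is the direct sum of the $V_{\boldsymbol b}$ over standard $\boldsymbol b$, with $\dim V_{\boldsymbol b}=2^d$ for each. It is a module over $\bar R_K$.*

*Proof.* Fix a standard arrangement $\boldsymbol a$, with word $\boldsymbol i$, and let $P$ be the subalgebra of $1_{\boldsymbol i}R_K1_{\boldsymbol i}$ generated by the dots. Setting each $x_r$ equal to its value in $\boldsymbol a$ turns $P$ into a Clifford algebra on $2d$ generators with squares $\pm z_1,\dots,\pm z_d$. The quadratic form is hyperbolic, so this is the algebra of $2^d\times2^d$ matrices. Let $U$ be its simple module, and put $N=R_K1_{\boldsymbol i}\otimes_PU$.

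The basis theorem gives $N=\bigoplus_w\psi_w\otimes U$. Let $\varphi_w$ be the product of the $\varphi_r$ along any reduced word for $w$. For $u\in U$, we have $\varphi_wu=\pm\psi_w\otimes u$ plus terms with shorter permutations. Hence $N=\bigoplus_wN_{w\boldsymbol a}$, and $N_{w\boldsymbol a}=\varphi_wU$ has dimension $2^d$.

We claim that the sum $N'$ of the $N_{\boldsymbol b}$ with $\boldsymbol b$ non-standard is a submodule. It suffices to show that $\varphi_rN_{\boldsymbol b}=0$ when $\boldsymbol b$ is non-standard and $s_r\boldsymbol b=w\boldsymbol a$ is standard. In that case $b_r$ covers $b_{r+1}$ in the partial order, so $q(b_r,b_{r+1})=0$. Also $\boldsymbol a$ lists $b_{r+1}$ before $b_r$, so $\operatorname{len}(s_rw)>\operatorname{len}(w)$. Thus $N_{\boldsymbol b}=\varphi_rN_{w\boldsymbol a}$, and $\varphi_rN_{\boldsymbol b}=0$. Put $V=N/N'$.

If $V'$ is another such module, an isomorphism $U\to V'_{\boldsymbol a}$ induces a map $N\to V'$, which kills $N'$. Any two linear extensions are connected by swaps of adjacent incomparable labels, and $\varphi_r$ is invertible for such a swap. So the induced map $V\to V'$ is bijective.

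It remains to check that the words of standard arrangements are cuspidal. The two chains form a cycle, and removing $(\ell,z^2)$ leaves a path with letters $\ell-1,\dots,1,0,0,1,\dots,\ell-1$. The complement of a non-empty proper lower ideal of $\mathcal L_k$ is an interval in this path. Its weight $\gamma$ is $\epsilon_b\pm\epsilon_a$ or $2\epsilon_b$. So the ideal has weight $\delta-\gamma$, a positive root $\prec\delta$, and $\gamma$ is a sum of simple roots $\succ\delta$. A prefix of a standard arrangement is a union of lower ideals of the $\mathcal L_k$, and cuspidality follows. ∎

### 4.3. Weight lines

For $h\in G$, let $V(\lambda,h)$ be the sum of the $V_{\boldsymbol b}$ over the standard $\boldsymbol b$ satisfying two conditions. The word of $\boldsymbol b$ is $\boldsymbol l^\lambda$, and its $s$-th block is the union of the $\mathcal L_{h(k)}$ with $k$ in the $s$-th part of $\lambda$. Put $V^h=f_\omega V(\omega,h)$.

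**Lemma 4.3.**

(i) *$f_\lambda V(\lambda,h)$ is one-dimensional.*

(ii) *$f_\omega V=\bigoplus_{h\in G}V^h$.*

(iii) *Let $g\in G$ act on $K$ by $z_k\mapsto z_{g(k)}$. There is a $g$-semilinear bijection of $V$ that commutes with $\bar R$ and maps each $V^h$ onto $V^{gh}$.*

*Proof.* (i) In a block of colour $j$, a label with letter $0$ or with letter greater than $j$ has only one possible slot. For $0<i\le j$, the label $(i,-z_k)$ must lie in slot $-i$ and $(i,z_k)$ in slot $i$, because they respectively precede and follow $(0,z_k)$. Within the slots, the only constraint is that $(0,-z_k)$ precedes $(0,z_k)$. So there are $|W_\lambda|/2^d$ arrangements, and $\dim V(\lambda,h)=|W_\lambda|$. This space is a module over the nil-Hecke algebra of §2.4, so $f_\lambda$ has rank one on it.

(ii) By the last paragraph of the preceding proof, a prefix whose weight is a multiple of $\delta$ is a union of whole sets $\mathcal L_k$. So in a standard arrangement with word $\boldsymbol l^\omega$, the $k$-th block is $\mathcal L_{h(k)}$ for some $h\in\mathfrak S_d$. The last letter of that block shows that $j(h(k))=j(k)$. Hence $h\in G$.

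(iii) The element $g$ permutes the standard arrangements. By uniqueness, twisting the scalars of $V$ by $g$ gives an isomorphic module. ∎

## 5. The degree zero component

### 5.1. Splits and merges

Index the letters of $\boldsymbol l^\lambda$ by triples $(k,v,e)$, where $1\le k\le d$, $-\ell\le v\le j(k)$ and $1\le e\le c_{j(k)}(v)$. They appear in the *$\lambda$-order*, which is lexicographic in (the part of $\lambda$ containing $k$, $v$, $k$, $e$).

Let $u_\lambda\in\mathfrak S_{dp}$ send the position of each triple in the $\lambda$-order to its position in the $\omega$-order. For $g\in G$, let $\hat g$ permute the positions of the $\omega$-order by
$$(k,v,e)\mapsto\big(g(k),\,v,\,c_{j(k)}(v)+1-e\big).$$
Then $\operatorname{len}(\hat g)=p^2\operatorname{len}(g)+\operatorname{len}(w_\omega)$.

Compatible matrices $A$ correspond to double cosets $G_\mu gG_\lambda$ in the usual way: $m_{rs}$ counts the elements of part $s$ of $\lambda$ that $g$ sends to part $r$ of $\mu$. Let $g_A$ be the longest element of the double coset. Then $g_A$ is decreasing on the parts of $\lambda$, and $g_A^{-1}$ is decreasing on the parts of $\mu$.

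**Lemma 5.1.** *We have $\hat g_A=u_\mu w_Au_\lambda^{-1}$, and the lengths of the three factors add.*

*Proof.* Write $g=g_A$. The permutation $u_\mu^{-1}\hat gu_\lambda$ preserves slot numbers and has matrix $A$. It crosses every two strands sharing a slot, by the monotonicity of $g$ and $g^{-1}$. So it is $w_A$.

We check that two strands, starting at $(k,v,e)$ and $(k',v',e')$, cross at most once in the product. They cross in $u_\lambda^{-1}$ only if $k\ne k'$ lie in one part of $\lambda$. They cross in $u_\mu$ only if $g(k)\ne g(k')$ lie in one part of $\mu$. If neither condition holds, they can cross only in $w_A$. If either holds, $g$ inverts $k$ and $k'$, so the number of crossings is odd. Three crossings would require both conditions and $v\ne v'$. But then the $\lambda$-order and the $\mu$-order both compare the strands by $v$ and $v'$, so they do not cross in $w_A$. ∎

Apply the lemma to the pairs $(\mu,\lambda)=(\omega,\lambda)$ and $(\lambda,\omega)$, with the double coset $G_\lambda$. It shows that $u_\lambda w_\lambda$ and $w_\lambda u_\lambda^{-1}$ are the unique shortest permutations $w_A$ for these pairs. Hence
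$$\psi_{u_\lambda}D_\lambda\in Z_{\omega\lambda},\qquad D_\lambda\psi_{u_\lambda^{-1}}\in Z_{\lambda\omega}.$$
By Proposition 3.3(ii), these elements are independent of the reduced words, up to sign. Define the *split* and the *merge*
$$\iota_\lambda=\psi_{u_\lambda}f_\lambda\in\mathsf C^0_{\omega\lambda},\qquad \pi_\lambda=D_\lambda\psi_{u_\lambda^{-1}}Y_\omega\in\mathsf C^0_{\lambda\omega}.$$

The ring $H=\mathsf C^0_{\omega\omega}$ is spanned by the elements $\xi_g=\psi_{\hat g}Y_\omega$ for $g\in G$. Let $H_{<k}$ be the span of those with $\operatorname{len}(g)<k$. Define
$$\Theta:\mathsf C^0_{\mu\lambda}\to H,\qquad\xi\mapsto\iota_\mu\,\xi\,\pi_\lambda .$$
By Proposition 3.3(iii), $\Theta(\xi_A)D_\omega=\psi_{u_\mu}\zeta_A\psi_{u_\lambda^{-1}}$. Lemma 5.1 and Proposition 3.3(ii) now give
$$\Theta(\xi_A)\equiv\pm\xi_{g_A}\pmod{H_{<\operatorname{len}(g_A)}}.\tag{5.1}$$

For $s_r\in G$, let $\rho_r$ exchange blocks $r$ and $r+1$ of $\boldsymbol l^\omega$, preserving the order within each. Then $\hat s_r=\rho_rw_\omega$, so $\sigma_r=\psi_{\rho_r}f_\omega$ lies in $H$. We have $\sigma_{r_1}\cdots\sigma_{r_k}D_\omega=\psi_{\rho_{r_1}}\cdots\psi_{\rho_{r_k}}D_\omega$. So this product of $k$ factors lies in $H_{<k+1}$, and
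$$\sigma_{r_1}\cdots\sigma_{r_k}\equiv\pm\xi_g\pmod{H_{<k}}\quad\text{if }g=s_{r_1}\cdots s_{r_k}\text{ is reduced}.\tag{5.2}$$

### 5.2. The symmetric group

For $s_r\in G$, let $\nu=\nu(r)$ be obtained from $\omega$ by joining parts $r$ and $r+1$. Put $T_r=\iota_\nu\pi_\nu=\Theta(f_\nu)$. By (5.1), $T_r\in\pm\sigma_r+\mathbb Zf_\omega$.

**Lemma 5.2.** *There is a sign such that $\tau_r=\pm T_r-f_\omega$ maps each $V^h$ onto $V^{hs_r}$ and acts as an involution on $f_\omega V$.*

*Proof.* The diagrams for $\iota_\nu$ and $\pi_\nu$ only permute strands in blocks $r$ and $r+1$. So $T_r$ preserves the plane $V^h\oplus V^{hs_r}$, and on this plane it factors through the line $f_\nu V(\nu,h)$. Its matrix $\begin{pmatrix}a&b\\b'&a'\end{pmatrix}$ therefore satisfies $aa'=bb'$.

We first compute $bb'$. Expand each crossing of $\psi_{\rho_r}$ as $\varphi_t+\Delta_t$. A permutation that exchanges the contents of the two blocks has length at least $p^2=\operatorname{len}(\rho_r)$. Hence the component of $\psi_{\rho_r}$ from $V(\omega,h)$ to $V(\omega,hs_r)$ is $\varphi_{\rho_r}$. For the same reason, changing the reduced word changes this component only by a sign.

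For the return map we may thus use the reversed word. The factors $\varphi_t$ then cancel in pairs, and leave one scalar $q$ for each pair of labels in $\mathcal L_{h(r)}\times\mathcal L_{h(r+1)}$. By Lemma 4.1, $bb'=\pm1$.

Since $H$ is a finitely generated abelian group, the eigenvalue $a+a'$ of $T_r$ is integral over $\mathbb Z$. Also $aa'=\pm1$. So $a$ and $a'$ are elements of $K$ integral over $\mathbb Z$. They are therefore integers, and each is $\pm1$.

By Lemma 4.3(iii), the diagonal entries of $T_r$ on all the lines $V^h$ are conjugate under the action of $G$ on $K$. Being integers, they are all equal to $a$. Thus $\tau_r=aT_r-f_\omega$ has zero diagonal, and its square acts by $bb'=a^2=1$. ∎

For $g\in G$, let $\tau_g$ be the product of the $\tau_r$ along a chosen reduced word. By (5.2), $\tau_g\equiv\pm\xi_g$ modulo $H_{<\operatorname{len}(g)}$, so the $\tau_g$ span $H$. Moreover $\tau_gV^1=V^{g^{-1}}$.

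It follows that $H$ acts faithfully on $f_\omega V$, that the $\tau_g$ and the $\xi_g$ are bases of $H$, and that $\tau_r^2=f_\omega$. By (5.1), the $\xi_A$ form a basis of $\mathsf C^0_{\mu\lambda}$, and $\Theta$ is injective.

**Lemma 5.3.**

(i) *If $s_r\in G_\lambda$, then $\tau_r\iota_\lambda=\iota_\lambda$ and $\pi_\lambda\tau_r=\pi_\lambda$.*

(ii) *The map $g\mapsto\tau_g$ is a ring isomorphism $\mathbb ZG\to H$.*

*Proof.* (i) Let $\nu=\nu(r)$. Since $\iota_\nu\pi_\nu=\pm(f_\omega+\tau_r)$, we have $\tau_r\iota_\nu\pi_\nu=\iota_\nu\pi_\nu=\iota_\nu\pi_\nu\tau_r$. The injectivity of $\Theta$ on $\mathsf C^0_{\omega\nu}$ and on $\mathsf C^0_{\nu\omega}$ gives the claim for $\nu$.

Now take any $\lambda$ with $s_r\in G_\lambda$. Every pair of triples on which the $\nu$-order differs from the $\omega$-order is also one on which the $\lambda$-order differs from it. Hence $u_\lambda=u_\nu u'$ with the lengths adding, and $\psi_{u_\lambda}D_\lambda=\pm\psi_{u_\nu}\psi_{u'}D_\lambda$.

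Comparing degrees shows that $\psi_{u'}D_\lambda\in Z_{\nu\lambda}$, so it is fixed by $f_\nu$ on the left. Thus $\iota_\lambda=\pm\iota_\nu\psi_{u'}f_\lambda$. In the same way $\pi_\lambda=\pm D_\lambda\psi_{(u')^{-1}}Y_\nu\,\pi_\nu$. The claim for $\lambda$ follows.

(ii) The product $\tau_g\tau_h$ maps $V^1$ to $V^{(gh)^{-1}}$, so it equals $c\,\tau_{gh}$ for some $c\in\mathbb Z$. Choose $\lambda$ with $G_\lambda=G$. All the $\tau_r$ fix $\iota_\lambda$, which is a basis element of $\mathsf C^0_{\omega\lambda}$ up to sign. Hence $c=1$. ∎

### 5.3. The Schur algebra

Identify $H$ with $\mathbb ZG$. Put $\Sigma_\lambda=\sum_{g\in G_\lambda}g$, and let $M_\lambda$ be the right $H$-module $\mathsf C^0_{\lambda\omega}$.

**Theorem 5.4.** *There is an isomorphism of right $G$-modules $M_\lambda\to\Sigma_\lambda\mathbb ZG$ that sends $\pi_\lambda$ to $\pm\Sigma_\lambda$. Left multiplication is an isomorphism*
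$$\mathsf C^0_{\mu\lambda}\xrightarrow{\ \sim\ }\operatorname{Hom}_G(M_\lambda,M_\mu).$$
*Both statements remain true over any commutative ring $\Bbbk$.*

*Proof.* Let $B_{\mu\lambda}\subseteq\mathbb ZG$ consist of the elements invariant under $G_\mu$ on the left and $G_\lambda$ on the right. It has the double coset sums as a basis. By Lemma 5.3(i), $\Theta$ takes values in $B_{\mu\lambda}$.

By (5.1), $\Theta(\xi_A)$ is $\pm$ the sum over $G_\mu g_AG_\lambda$, plus a combination of double coset sums whose longest elements are shorter than $g_A$. So $\Theta:\mathsf C^0_{\mu\lambda}\to B_{\mu\lambda}$ is bijective. Taking $\mu=\lambda$ and $A$ diagonal gives $\iota_\lambda\pi_\lambda=\pm\Sigma_\lambda$.

In particular, left multiplication by $\iota_\lambda$ is an isomorphism $M_\lambda\to B_{\lambda\omega}=\Sigma_\lambda\mathbb ZG$, and it sends $\pi_\lambda$ to $\pm\Sigma_\lambda$. Since $M_\lambda$ is a permutation module generated by $\pi_\lambda$, the map $\phi\mapsto\iota_\mu\phi(\pi_\lambda)$ is a bijection $\operatorname{Hom}_G(M_\lambda,M_\mu)\to B_{\mu\lambda}$. It sends left multiplication by $\xi$ to $\Theta(\xi)$. This proves the second statement.

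Finally, $\bar R$ and homomorphism spaces between permutation modules both commute with base change. ∎

For a single block $\lambda=((d,j))$, the module $M_\lambda$ has rank one with basis $\pi_\lambda$. Up to sign, the elements $\mathsf g_{\mu,\boldsymbol j}$ of [K, Theorem G] are the concatenations of these one-block merges.

## 6. Morita equivalence and imaginary Schur–Weyl duality

### 6.1. Proof of Theorem A

Part (i) is Proposition 3.3(iv). That proposition also shows that $\mathsf C(n,d)^0$ is even and is a direct sum over contents. By Theorem 5.4, the summand of content $\underline d$ is
$$\operatorname{End}_G\Big(\bigoplus_\lambda\Sigma_\lambda\Bbbk G\Big)=S(n,d_0)\otimes\dots\otimes S(n,d_{\ell-1}),$$
where $\lambda$ runs over the elements of $\Lambda^J(n,d)$ of content $\underline d$. Moreover, concatenation identifies this summand with the tensor product of the one-colour algebras. Indeed, it sends the basis elements $\bigotimes_j\xi_{A_j}$ to $\pm\xi_A$, where $A$ is block diagonal with blocks $A_j$. This proves (ii).

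Let $f$ be the sum of the $f_\lambda$ over essential sorted $\lambda$. For $n\ge d$, these are exactly the idempotents indexed by $\Lambda^J(n,d)$, up to repetition. Repeating idempotents and shifting degrees or parities do not change the graded Morita class. So $f\bar Rf$ is graded Morita superequivalent to $\mathsf C(n,d)$.

Work first over an algebraically closed field. By (i), the irreducible graded $\mathsf C(n,d)$-supermodules are, up to shift, the irreducible modules of $\mathsf C(n,d)^0$. By (ii) and [Gr], they are indexed by the $J$-multipartitions of $d$. By Theorem 2.2(ii), $\bar R$ has the same number of irreducibles. Hence $f$ annihilates none of them, and $\bar Rf\bar R=\bar R$.

The graded components of $\bar R/\bar Rf\bar R$ over $\mathbb Z$ are finitely generated. So this equality holds over $\mathbb Z$, and then over every $\Bbbk$. Since $f\in C_d$, part (iii) follows. ∎

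### 6.2. Gelfand–Graev induction

For a composition $\kappa$ of $d$, let $\mathsf C_\kappa$ be $C_{\kappa_1}\otimes C_{\kappa_2}\otimes\cdots$ with the shifts of §1.2. It maps to $\mathsf C_d$ by concatenation; let $e_\kappa$ be the image of its identity. For a $\mathsf C_\kappa$-module $P$, define
$$\mathrm{GGI}(P)=\mathsf C_de_\kappa\otimes_{\mathsf C_\kappa}P.$$

**Lemma 6.1.** *We have $\mathsf C_de_\kappa=\mathsf C_d^0\,\mathsf C_\kappa$. Consequently, if $P$ is concentrated in degree zero, then so is $\mathrm{GGI}(P)$, and it equals $\mathsf C^0_de_\kappa\otimes_{\mathsf C^0_\kappa}P$.*

*Proof.* Let $\lambda$ and $\mu$ be any coloured compositions, with the parts of $\lambda$ refining $\kappa$. The space $f_\mu\bar R1_\lambda=D_\mu\bar R1_\lambda$ is spanned by the elements $D_\mu\psi_wy^{\boldsymbol n}1_\lambda$ with $w$ admissible, for any choice of reduced words for these $w$.

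Write $w=w_1w_2w_3$ with the lengths adding. Here $w_1\in W_\mu$, the factor $w_3$ preserves the bottom blocks, and $w_2$ is minimal in its double coset. We may take $\psi_w=\psi_{w_1}\psi_{w_2}\psi_{w_3}$, and then $D_\mu\psi_w=0$ unless $w_1=1$.

The permutation $w_2$ is increasing on each bottom block. By Lemma 3.1(a), its bottom word is $\boldsymbol l^{\lambda'}$, where $\lambda'$ replaces each $(\lambda_s,i_s)$ by $(m_{1s},j_1),(m_{2s},j_2),\dots$.

Now $w_\mu w_2$ preserves slot numbers and maps each block of $\lambda'$ into a block of $\mu$ of the same colour. It also crosses every two strands sharing a slot. So it is one of the $w_A$, and
$$D_\mu\psi_{w_2}1_{\lambda'}\in Z_{\mu\lambda'}=\mathsf C^0_{\mu\lambda'}D_{\lambda'}.$$
The remaining factor $D_{\lambda'}\psi_{w_3}y^{\boldsymbol n}f_\lambda$ lies in the image of $\mathsf C_\kappa$. This proves the first claim, and the second follows by non-negativity. ∎

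### 6.3. Proof of Theorem B

Take the content concentrated in the colour $j$, so that $G=\mathfrak S_d$. By Theorem 5.4 for $d=1$, the module $L_j$ is free of rank one. Lemma 6.1 then gives
$$M=\mathsf C_d^0f_\omega=\bigoplus_{\lambda\text{ essential}}M_\lambda,$$
with $\mathsf C_d^{>0}$ acting as zero. The ring $H=\Bbbk\mathfrak S_d$ acts by right multiplication, and (i) is the first statement of Theorem 5.4.

The colour $j$ part of $\mathsf C^0_d$ is a direct factor, and the other factors annihilate $M$. By Theorem 5.4, this factor maps isomorphically onto $\operatorname{End}_{\mathfrak S_d}(M)$, so it is $\bar C$. Thus $M=\bar Cf_\omega$ is projective, and $\operatorname{End}_{\bar C}(M)^{\rm op}=H$. This proves (ii).

Finally, $\Gamma^\lambda\cong\operatorname{Hom}_{\mathfrak S_d}(M_\lambda,M)=\bar Cf_\lambda$. The sum of these modules has endomorphism algebra $S(n,d)^{\rm op}\cong S(n,d)$. If $n\ge d$, every essential composition occurs after deleting zero parts, so $\bar C$ is a direct summand of the sum. ∎

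### 6.4. Proof of Theorem C

The algebra $\bar C$ acts faithfully on $M$, so the composition factors of $M$ are all the irreducible $\bar C$-modules. Under the Morita equivalence with $S(d,d)$ from Theorem B(iii), the $f_\lambda$ correspond to the weight idempotents. Part (i) is now the highest weight classification in [Gr].

For (ii), let $d_j=|\mu^{(j)}|$, let $\kappa=\underline d$, and put $P=\boxtimes_jL_j(\mu^{(j)})$. Let $e$ be the sum of the essential sorted $f_\lambda$ of content $\underline d$. By §6.1, $e\mathsf C_d^0e$ is the direct factor of $\mathsf C^0_\kappa$ through which $P$ is defined. Lemma 6.1 gives
$$\mathrm{GGI}(P)=\mathsf C_d^0e\otimes_{e\mathsf C^0_de}P .$$
For the idempotent $f$ of §6.1, it follows that $f\,\mathrm{GGI}(P)=P$.

As the multipartition varies, the modules $P$ are exactly the irreducible modules of $f\mathsf C_d^0f$. Hence, up to shift, they are the irreducible graded supermodules of $f\mathsf C_df$. Multiplication by $f$ is an equivalence by §6.1, and (ii) follows. ∎
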